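\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\sprEss}{r_{\operatorname{ess}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp eigenvalue bounds for hyperbounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a positive and power-bounded operator on $L^p$ over a probability space which maps $L^p$ into $L^q$, where $1<p<q<\infty$. A theorem of Gl\"uck says that the essential spectral radius of $T$ is less than $1$. We determine how large the individual eigenvalues of $T$ can be. With $\theta=\sqrt{(p-1)/(q-1)}$ and $m=\norm{T}_{p\to q}^{pq/(q-p)}$, they satisfy $\modulus{\lambda_n}\le\theta+C\sqrt{m/n}$. Here $C$ depends only on $p$, $q$ and the power bound, and the estimate is of optimal order in $m$ and $n$ simultaneously.

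For contractive $T$ we prove the stronger inequality $\sum_n(\modulus{\lambda_n}-\theta)_+^2\le Cm$. Up to the constant, this is the only obstruction for numbers in $(\theta,1]$ to be eigenvalues of such an operator. We also give a version without power-boundedness and an application to defective logarithmic Sobolev inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Fix exponents $1<p<q<\infty$ and let $(\Omega,\mu)$ be a finite measure space. A bounded operator $T$ on the complex space $L^p(\Omega,\mu)$ is called \emph{hyperbounded} if its range lies in $L^q(\Omega,\mu)$. Gl\"uck \cite[Theorem~1.1]{Glueck} proved that a positive, power-bounded and hyperbounded operator has essential spectral radius $\sprEss(T)<1$. We strengthen this to a sharp bound for each of the large eigenvalues. Throughout, we write
\[
 \theta:=\sqrt{\frac{p-1}{q-1}},\qquad s:=\frac{pq}{q-p},\qquad m(T):=\mu(\Omega)\,\norm{T}_{p\to q}^{s}.
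\]
Note that $m(T)$ does not change if $\mu$ is multiplied by a constant.

\begin{theorem}\label{thm:main}
Let $T$ be a positive and hyperbounded operator on $L^p(\Omega,\mu)$ with $M:=\sup_{k\ge0}\norm{T^k}<\infty$. Then the spectrum of $T$ in $\{\modulus{\lambda}>\theta\}$ consists of isolated eigenvalues of finite algebraic multiplicity. List them as $\lambda_1,\lambda_2,\dots$, by decreasing modulus and with multiplicity. With a constant $C$ that depends only on $p$ and $q$, the following holds.
\begin{enumerate}[\upshape(a)]
\item For every $n$ we have
\[
 \modulus{\lambda_n}\le\theta+C\sqrt{\frac{M\,m(T)}{n}}.
\]
\item If $T$ is contractive, i.e.\ $M=1$, then even
\[
 \sum_n\big(\modulus{\lambda_n}-\theta\big)^2\le C\,m(T).
\]
\end{enumerate}
\end{theorem}

Part (b) has the form of a Lieb--Thirring inequality \cite{LT}, with $m(T)$ in the role of the phase space volume. It has a converse.

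\begin{theorem}\label{thm:converse}
Let $(\lambda_n)$ be a finite or infinite sequence in $(\theta,1]$ such that $\Sigma:=\sum_n(\lambda_n-\theta)^2<\infty$. There is a self-adjoint Markov operator $T$ which has all $\lambda_n$ among its eigenvalues, with multiplicity, and satisfies $m(T)\le C(1+\Sigma)$. Again $C$ depends only on $p$ and $q$.
\end{theorem}

In particular, there is $c>0$ such that, for all large $m$ and all $n\ge m$, some Markov operator with $m(T)\le m$ has $\modulus{\lambda_n}\ge\theta+c\sqrt{m/n}$. So in Theorem~\ref{thm:main} the threshold $\theta$, the rate $n^{-1/2}$, the exponent $2$ in (b) and the power $s$ of the norm are all optimal.

\subsection*{Historical remarks and related literature}

Simon and H{\o}egh-Krohn \cite{SHK} asked whether hyperboundedness forces a spectral gap. Miclo \cite{Miclo} confirmed this for self-adjoint ergodic Markov operators by means of the higher order Cheeger inequalities of \cite{LOT}; the optimal form of those inequalities was found recently by Li \cite{Li}. Wang \cite{Wang} replaced hyperboundedness by a tail norm condition. Gl\"uck \cite{Glueck} treated general positive operators by ultrapower methods and pointed out the connection to results of Lotz \cite{Lotz} and Mart\'{\i}nez \cite{Martinez}. Consequences for Markov operators were worked out by Cohen and Lin \cite{CL}.

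The closest quantitative results that we know are the following. In the self-adjoint case, Gross \cite[Theorem~1]{Gross72} bounded the multiplicity of the top eigenvalue, and \cite[Theorem~14]{Miclo} keeps a suitable higher eigenvalue of a Markov operator away from $1$. In \cite[Theorem~5.1]{Glueck}, $\sprEss(T)$ is bounded by an unspecified constant $c<1$ that depends on the exponents and on norm bounds for $T$. For convolution with an $L^p$-improving measure, Graham, Hare and Ritter \cite{GHR} bounded the upper limit of the Fourier coefficients in terms of the exponents and the total mass. The number $\theta$ is the hypercontractivity threshold of Bonami \cite{Bonami} and Nelson \cite{Nelson}.

\subsection*{Techniques, further results and organisation of the paper}

We test hyperboundedness on exponentials of Gaussian combinations of singular functions. Gaussian projections of a spectral embedding are familiar from \cite{LOT,LRTV}, exponentials are the extremal functions in Nelson's theorem, and moment bounds for eigenfunctions by iterated hyperboundedness are standard; see for instance \cite{GHR}. Used directly, this test loses logarithmic factors. In Section~\ref{sec:fields} we remove them by applying the desired inequality, with its unknown best constant, to the tilted measures. This bounds the constant in terms of its own square root.

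Section~\ref{sec:schur} deals with the fact that $T$ need be neither Markov nor normal, by a change of weights and a Lyapunov operator. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, together with a version for operators that are not power-bounded (Theorem~\ref{thm:resolvent}). Section~\ref{sec:optimal} contains the proof of Theorem~\ref{thm:converse}, Section~\ref{sec:semigroups} an application to semigroups, and Section~\ref{sec:remarks} an open question. The weights are constructed in the appendix.

\subsection*{Preliminaries}

Primes denote conjugate exponents, so $1/s=1/p-1/q$ and $\theta^2=(p-1)(q'-1)$. Constants $C$ and $c$ depend only on $p$, $q$ and on parameters shown as subscripts, and they may change from line to line. Self-adjoint operators are compared as quadratic forms, $H_+$ is the positive part of $H$, and $\norm{\cdot}_{\HS}$ is the Hilbert--Schmidt norm.

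We use two standard consequences of the interpolation theorems of Riesz--Thorin and Marcinkiewicz \cite[Chapter~4]{BS}. Let $P$ be an operator between two measure spaces that is contractive from $L^u$ to $L^u$ for all $u\in[1,\infty]$, and let $1<p_1<q_1<\infty$.
\begin{enumerate}[\upshape({I}1)]
\item If $\norm{P}_{p_1\to q_1}\le K$, then $\norm{P}_{u\to uq_1/p_1}\le K^{p_1/u}$ for $u\ge p_1$.
\item If $P$ is of restricted weak type $(p_1,q_1)$, then it is bounded from $L^u$ to $L^v$ whenever $(1/u,1/v)$ lies in the open triangle with vertices $(0,0)$, $(1,1)$ and $(1/p_1,1/q_1)$. The bound depends only on the exponents and the restricted weak type constant. Any two exponents $1<u<v<\infty$ are joined by finitely many such steps.
\end{enumerate}

\section{Correlations above the threshold}\label{sec:fields}

Let $(X,\mu)$ and $(Y,\nu)$ be finite measure spaces and let $Q$ be a measure on $X\times Y$ of total mass $\modulus{Q}$. We call $Q$ \emph{$K$-bounded} with respect to $\mu$ and $\nu$ if
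\[
 \int g(x)f(y)\dx Q\le K\norm{g}_{L^{q'}(\mu)}\norm{f}_{L^p(\nu)}\qquad\text{for all }f,g\ge0.
\]
By \emph{fields} we mean bounded measurable maps $\Phi:X\to\bbR^n$ and $\Psi:Y\to\bbR^n$, with arbitrary $n$. Given such fields, we put
\[
 c(x,y):=\langle\Phi(x),\Psi(y)\rangle,\qquad
 \Delta(x,y):=c(x,y)-\frac\theta2\big(\modulus{\Phi(x)}^2+\modulus{\Psi(y)}^2\big).
\]
The next theorem says that a $1$-bounded measure gives little mass to pairs whose correlation is well above $\theta$.

\begin{theorem}\label{thm:tail}
Let $r\ge2$ and $D\ge4$, and let $Q$ be $1$-bounded. Suppose that, for $Q$-almost all $(x,y)$, we have $\Delta(x,y)\ge D$ and $\norm{c(x,\cdot)}_{L^u(\nu)}\le1$ for $u\in\{2,r\}$. Then
\[
 \modulus{Q}\le C_r\,D^{-r/(3s)}\,\mu(X)^{1/q'}\nu(Y)^{1/q}.
\]
\end{theorem}

We will twice use the following consequence of the layer cake formula. If $\modulus{Q}\le m$ and $z_0>0$, then
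\begin{equation}\label{eq:layer}
 Q\big(\Delta\ge z_0w^{3/2}\big)\le \frac{C_0m}{w^2}\ \text{ for all }w\ge1
 \quad\Longrightarrow\quad \int\Delta\dx Q\le(1+3C_0)\,m z_0.
\end{equation}

\subsection{Gaussian test functions}

Fix finite sets $X$ and $Y$. We call $(\mu,\nu,Q,\Phi,\Psi)$ \emph{admissible} if $Q$ is $1$-bounded and if $\Delta(x,y)\ge1$ and $\norm{c(x,\cdot)}_{L^2(\nu)}\le1$ on the support of $Q$. Let $\Gamma$ be the least number in $[1,\infty]$ such that
\begin{equation}\label{eq:Gamma}
 \modulus{Q}\le\Gamma\,\mu(X)^{1/q'}\nu(Y)^{1/q}
\end{equation}
for all admissible tuples. If $Q\{(x,y)\}>0$, then $c(x,y)\ge1$, hence $\nu\{y\}\le1$, and so $Q\{(x,y)\}\le\mu\{x\}^{1/q'}\nu\{y\}^{1/q}$. Thus $\Gamma\le\#X\cdot\#Y<\infty$.

A measure $\gamma$ on $X\times Y$ with marginals $\gamma_X,\gamma_Y$ defines a conditional expectation $P:L^2(\gamma_Y)\to L^2(\gamma_X)$. Let $\sigma_i$ be its singular values and put
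\[
 \Lambda(\gamma):=\Big(\sum_i(\sigma_i-\theta)_+^2\Big)^{1/2}.
\]
The operator $P$ is the sum of an operator of norm at most $\theta$ and one of Hilbert--Schmidt norm $\Lambda(\gamma)$. Therefore all fields satisfy
\begin{equation}\label{eq:dual}
 \int\Delta\dx\gamma\le\Lambda(\gamma)\,\norm{c}_{L^2(\gamma_X\otimes\gamma_Y)}.
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\gamma\neq0$ be a measure on $X\times Y$ with marginals $\mu,\nu$ and mass $m$. Assume that $\gamma$ is $K$-bounded with respect to $\mu$ and $\nu$, where $K\ge1$, and that
\begin{equation}\label{eq:restricted}
 \gamma(A\times B)\le\mu(A)^{1/q'}\nu(B)^{1/q+1/(2s)}\qquad(A\subseteq X,\ B\subseteq Y).
\end{equation}
Then $\Lambda(\gamma)^2\le C_\eta\,m\,(\Gamma K)^\eta$ for every $\eta>0$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\gamma)$; it is positive since $1$ is a singular value. Let $\varphi_i$ and $\psi_i$ be real orthonormal singular functions, $P\psi_i=\sigma_i\varphi_i$, for those indices with $\sigma_i>\theta$. Let $V$ be the span of the $\psi_i$.

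(1) We first show that, for some $1\le L\le C_\eta K^{\eta/4}$,
\begin{equation}\label{eq:moments}
 \norm{f}_u\le Lu\norm{f}_2\qquad(f\in V,\ u\ge2).
\end{equation}
Both $\norm{P}_{p\to q}$ and $\norm{P^*}_{q'\to p'}$ are at most $K$, and $(q/p)(p'/q')=\theta^{-2}$. So (I1) gives $\norm{P^*P}_{u\to u/\theta^2}\le K^{(p+q')/u}$ for $u\ge\max\{p,q'\}$. Put $u_j=u_0\theta^{-2j}$. If $u_0>2$ is large enough in terms of $p,q,\eta$, summing the exponents yields $\norm{(P^*P)^j}_{u_0\to u_j}\le K^{\eta/4}$ for all $j$.

By \eqref{eq:restricted} and (I2), there is $j_0\le C_\eta$ with $\norm{(P^*P)^{j_0}}_{2\to u_0}\le C_\eta$. On $V$, the inverse of $P^*P$ has $L^2$-norm at most $\theta^{-2}$. Hence
\[
 \norm{f}_{u_j}\le C_\eta K^{\eta/4}\theta^{-2(j+j_0)}\norm{f}_2\le C_\eta K^{\eta/4}u_j\norm{f}_2,
\]
and H\"older's inequality gives \eqref{eq:moments} for the remaining $u$.

If $f_1,f_2\in V$ and $\norm{f_2}_2\le1/(4L)$, then \eqref{eq:moments} and H\"older's inequality imply
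\begin{equation}\label{eq:exp}
 \int f_1^2e^{\modulus{f_2}}\dx\nu\le L^2\norm{f_1}_2^2\sum_{k\ge0}\frac{(k+2)^{k+2}}{4^kk!}=:C_1L^2\norm{f_1}_2^2,
\end{equation}
and $C_1<\infty$ because $e<4$.

(2) Put $t_i=(\sigma_i-\theta)\sqrt m/\Lambda$ and consider the fields $\Phi=(\sqrt{t_i}\varphi_i)_i$ and $\Psi=(\sqrt{t_i}\psi_i)_i$. Then $\int\Delta\dx\gamma=\sqrt m\,\Lambda$. The functions
\[
 \ell_1(x)=\norm{c(x,\cdot)}_{L^2(\nu)},\qquad \ell_2(y)=\norm{\langle\Psi(y),\Psi(\cdot)\rangle}_{L^2(\nu)}
\]
satisfy $\int\ell_1^2\dx\mu=\int\ell_2^2\dx\nu=\sum_i t_i^2=m$. Fix $w\ge1$ and $z\ge\sqrt{2C_1}\,Lw$, and let
\[
 E=\{(x,y):\ \ell_1(x)\le w,\ \ell_2(y)\le w,\ \Delta(x,y)\ge z\}.
\]

For $\tau>0$, choose $\alpha_1,\alpha_2>0$ with $(q'-1)\alpha_1^2=(p-1)\alpha_2^2=\theta\tau$. Then $\alpha_1\alpha_2=\tau$. With a standard Gaussian vector $\xi$, define
\begin{align*}
 G(x)&=\exp\big(\alpha_1\langle\xi,\Phi(x)\rangle-\tfrac{q'}2\alpha_1^2\modulus{\Phi(x)}^2\big),\\
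 F(y)&=\exp\big(\alpha_2\langle\xi,\Psi(y)\rangle-\tfrac p2\alpha_2^2\modulus{\Psi(y)}^2\big).
\end{align*}
Gaussian integration gives $\bbE\,G(x)^{q'}=\bbE\,F(y)^p=1$ and
\[
 \bbE\,G(x)F(y)=e^{\tau\Delta(x,y)},\qquad
 \bbE\,G(x)F(y)F(y')^p=e^{\tau\Delta(x,y)+f_{x,y}(y')},
\]
where $f_{x,y}=p\alpha_2^2\langle\Psi(y),\Psi(\cdot)\rangle+p\tau c(x,\cdot)\in V$. Take $\tau=c_1/(Lw)$, with $c_1=c_1(p,q)>0$ so small that $\norm{f_{x,y}}_2\le1/(4L)$ on $E$.

Let $\ell_\xi(x)=\norm{c(x,\cdot)}_{L^2(F^p\nu)}$. For $(x,y)\in E$, estimate \eqref{eq:exp} gives
\[
 \bbE\,G(x)F(y)\ell_\xi(x)^2\le C_1L^2w^2e^{\tau\Delta(x,y)}\le\tfrac12z^2e^{\tau\Delta(x,y)}.
\]
By Markov's inequality, $\bbE\,G(x)F(y)\one_{\{\ell_\xi(x)\le z\}}\ge\frac12e^{\tau z}$ on $E$.

For each value of $\xi$, the tuple
\[
 \big(G^{q'}\mu,\ F^p\nu,\ K^{-1}G(x)F(y)\one_E\one_{\{\ell_\xi(x)\le z\}}\gamma,\ \Phi/\sqrt z,\ \Psi/\sqrt z\big)
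\]
is admissible. We apply \eqref{eq:Gamma} to it and take expectations, using H\"older's inequality on the right. This gives $\frac12e^{\tau z}\gamma(E)\le\Gamma Km$. Consequently,
\[
 \gamma(\Delta\ge z)\le\frac{2m}{w^2}+2\Gamma Km\,e^{-c_1z/(Lw)}.
\]

(3) Choose $z=z_0w^{3/2}$, where $z_0=CL\log(2\Gamma K)$ with a sufficiently large $C$. The last term is then at most $m2^{1-\sqrt w}$. Now \eqref{eq:layer} shows that $\sqrt m\,\Lambda\le CmL\log(2\Gamma K)$, which proves the lemma.
\end{proof}

\subsection{The constant bounds itself}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We begin with finite sets $X$ and $Y$. Consider an admissible tuple with $Q\ne0$. Assume, for some $r\ge2$ and $D\ge1$, that $\Delta\ge D$ and $\norm{c(x,\cdot)}_{L^r(\nu)}\le1$ on the support of $Q$. For rectangles of positive $Q$-measure, put
\[
 \delta(A,B)=\frac{Q(A\times B)}{\mu(A)^{1/q'}\nu(B)^{1/q}},\qquad
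 N_0=\max\delta(A,B),\qquad N_1=\max\frac{\delta(A,B)}{\nu(B)^{1/(2s)}}.
\]
Since $Q$ is $1$-bounded, $\delta(A,B)\le\nu(B)^{1/s}$.

(1) Let $(A,B)$ attain one of the two maxima, and write $b=Q(A\times B)$, $v=\nu(B)$ and $\delta=\delta(A,B)$. If it attains $N_1$, then $N_1^2=\delta^2v^{-1/s}\le\delta\le N_0$. So $N_1^2\le\delta$ in both cases. We claim that, for every $\eta>0$,
\begin{equation}\label{eq:master}
 D^2\max\{1,v^{2/r-1}\}\le C_\eta\Big(\frac{N_1}{\delta}\Big)^{2s}\Big(\frac{\Gamma\delta}{N_1^2}\Big)^{\eta}.
\end{equation}

First delete from $B$ all $y$ with $Q(A\times\{y\})>4^qb\,\nu\{y\}/v$. These points have total $\nu$-measure at most $4^{-q}v$, so by maximality they carry mass at most $b/4$. Then delete, one at a time, any $x$ whose remaining mass is less than $b\mu\{x\}/(4\mu(A))$ and any $y$ whose remaining mass is less than $b\nu\{y\}/(4v)$. This removes mass at most $b/2$. We are left with a rectangle $A'\times B'$ of mass at least $b/4$.

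Put $m_0=v(16N_1/\delta)^{2s}$ and let $\gamma$ be the restriction of $(m_0/b)Q$ to $A'\times B'$. Then $m_0/4\le\modulus{\gamma}\le m_0$, and
\[
 \gamma_X\ge\frac{m_0}{4\mu(A)}\,\mu\ \text{ on }A',\qquad
 \frac{m_0}{4v}\,\nu\le\gamma_Y\le\frac{4^qm_0}{v}\,\nu\ \text{ on }B'.
\]
By the two lower bounds, $\gamma$ satisfies \eqref{eq:restricted} with respect to its own marginals, with the constant $16(N_1/\delta)(v/m_0)^{1/(2s)}=1$. In the same way, it is bounded with respect to its marginals with constant $16\delta^{-1}(v/m_0)^{1/s}\le\delta/N_1^2$. Lemma~\ref{lem:gauss} therefore gives
\[
 \Lambda(\gamma)^2\le C_\eta\,m_0\,(\Gamma\delta/N_1^2)^\eta.
\]
On the other hand, $\int_Bc(x,\cdot)^2\dx\nu\le\min\{1,v^{1-2/r}\}$ for $\gamma_X$-almost all $x$. So \eqref{eq:dual} yields
\[
 D^2\modulus{\gamma}^2\le\Lambda(\gamma)^2\,\modulus{\gamma}\,\frac{4^qm_0}{v}\min\{1,v^{1-2/r}\}.
\]
Combining the two estimates proves \eqref{eq:master}.

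(2) Apply \eqref{eq:master} to a maximiser for $N_0$, with $\eta=s/2$. This gives
\begin{equation}\label{eq:N0}
 N_0^{3/2}\le CN_1\Gamma^{1/2}.
\end{equation}
As $r=2$ and $D=1$ are allowed, \eqref{eq:N0} holds for every admissible tuple. Since $N_1\le N_0^{1/2}$, we get $N_0\le C\Gamma^{1/2}$ for all of them, and hence $\Gamma\le\max\{1,C\Gamma^{1/2}\}$. Because $\Gamma$ is finite, it follows that $\Gamma\le C$, independently of $X$ and $Y$.

(3) Apply \eqref{eq:master} to a maximiser for $N_1$, with $\eta=4s/r$. Here $(N_1/\delta)^{2s}=1/v$ and $\delta/N_1^2=v^{1/(2s)}/N_1$. The powers of $v$ cancel, and we obtain $N_1\le C_rD^{-r/(2s)}$. By \eqref{eq:N0}, $N_0\le C_rD^{-r/(3s)}$. This is the assertion for finite sets, even for all $D\ge1$.

(4) In the general case, approximate $\Phi$ and $\Psi$ uniformly by simple fields, so closely that $\Delta\ge D/2$ and $\norm{c(x,\cdot)}_{L^u(\nu)}\le2$ hold $Q$-almost everywhere for $u\in\{2,r\}$. Divide these fields by $\sqrt2$, and apply the finite case with $D/4$ to the partitions into their level sets.
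\end{proof}

\subsection{A weighted version}

From now on we fix $\eta:=1/10$ and $r:=90s$. For a weight $\omega$ defined on $X$ and on $Y$, we write $\bar\omega(x,y)=\max\{\omega(x),\omega(y)\}$.

\begin{corollary}\label{cor:weighted}
Let $\omega\ge1$ and $K\ge1$, and let $\modulus{Q},\mu(X),\nu(Y)\le m$. Assume that
\[
 \int g(x)f(y)\dx Q\le K\norm{\omega g}_{L^{q'}(\mu)}\norm{\omega f}_{L^p(\nu)}\qquad(f,g\ge0),
\]
and that $\norm{\omega^{-\eta}c(x,\cdot)}_{L^u(\nu)}\le\ell(x)$ for $u\in\{2,r\}$. Then
\[
 \int\Delta\dx Q\le CK^\eta\sqrt m\,\Big(\int_{\{\Delta>0\}}\bar\omega^{4\eta}\ell(x)^2\dx Q\Big)^{1/2}.
\]
\end{corollary}

\begin{proof}
By rescaling the fields and $\ell$, it suffices to show $\int\Delta\dx Q\le CK^\eta m$ when the integral on the right is at most $m$. Let $w\ge1$ and $z=8K^\eta w^{3/2}$. The set where $\Delta\ge z$ and $\bar\omega^{2\eta}\ell>w$ has measure at most $m/w^2$. For $k\ge0$, let
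\[
 E_k=\{\Delta\ge z,\ \bar\omega^{2\eta}\ell\le w,\ 2^k\le\bar\omega<2^{k+1}\},
\]
and restrict $X$ and $Y$ to $\{\omega<2^{k+1}\}$. Then $(4^{k+1}K)^{-1}\one_{E_k}Q$ is $1$-bounded, and $\norm{c(x,\cdot)}_{L^u(\nu)}\le2^{1-k\eta}w$ on $E_k$. After rescaling the fields, Theorem~\ref{thm:tail} applies with $D=4(2^kK)^\eta w^{1/2}$. As $r/(3s)=30$, it gives
\[
 Q(E_k)\le C\,4^kK\,(2^kK)^{-3}w^{-15}m\le C2^{-k}m/w^2.
\]
Sum over $k$ and use \eqref{eq:layer}.
\end{proof}

\section{Eigenvalue bounds via Schur pairs}\label{sec:schur}

Let $T$ be a positive operator on $L^p(\Omega,\mu)$. A \emph{Schur pair} for $T$ consists of functions $h\in L^p$ and $\tilde h\in L^{p'}$, both bounded below by a positive constant, such that $Th\le h$, $T^*\tilde h\le\tilde h$, and $\beta:=(h^{p-1}/\tilde h)^{1/p}$ is bounded and bounded away from $0$. We put
\[
 \omega:=\max\{\beta,1/\beta\},\qquad d:=1-\frac{Th}{h},\qquad\tilde d:=1-\frac{T^*\tilde h}{\tilde h}.
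\]
The defects $d$ and $\tilde d$ take values in $[0,1]$.

\begin{theorem}\label{thm:schur}
Let $T$ be positive and hyperbounded, and let a Schur pair be given. In each of the following cases $\sprEss(T)\le\theta$, and the eigenvalues $\lambda_n$ of modulus greater than $\theta$ satisfy the stated bound.
\begin{enumerate}[\upshape(a)]
\item If $3\kappa\omega\le d+\tilde d$ for a number $\kappa>0$, then $\sum_n(\modulus{\lambda_n}-\theta)\le Cm(T)/\kappa$.
\item If $\omega\le2$, then $\sum_n(\modulus{\lambda_n}-\theta)^2\le Cm(T)$.
\end{enumerate}
\end{theorem}

\subsection{Change of weights}

We may assume that $T\ne0$ and, after rescaling $\mu$, that $\norm{T}_{p\to q}=1$. Then $\mu(\Omega)=m(T)=:m$. Put
\[
 \rho=h\tilde h,\qquad\pi=\rho\mu,\qquad Pf=T(hf)/h.
\]
Let $P^*$ be the adjoint with respect to the finite measure $\pi$. We have $P\one=1-d$ and $P^*\one=1-\tilde d$, so $P$ is contractive on every $L^u(\pi)$. As $h=\beta\rho^{1/p}$, the operator $P$ on $L^p(\pi)$ is similar to $T$, and
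\begin{equation}\label{eq:hyperP}
 \norm{\beta\rho^{1/s}Pf}_{L^q(\pi)}\le\norm{\beta f}_{L^p(\pi)}.
\end{equation}

In particular, $P$ maps $L^p(\pi)$ to $L^q(\pi)$. By (I2), some power $P^k$ maps the larger of the spaces $L^p(\pi)$ and $L^2(\pi)$ into the smaller one. On the two spaces, $P^k$ is the product of this map and the inclusion, taken in the two possible orders. Hence $P$ has the same essential spectral radius on both spaces. Its generalised eigenvectors for non-zero eigenvalues lie in the range of $P^k$, so they are the same, too. We may thus work on $L^2(\pi)$.

Following Rubio de Francia \cite{RdF}, we majorise $1/\rho$ by
\[
 W:=\sum_{k\ge0}4^{-k}(P+P^*)^k(1/\rho),\qquad\text{and we set}\quad\nu:=W\pi.
\]
Then $W\ge1/\rho$, $PW\le4W$, $P^*W\le4W$ and $\nu(\Omega)\le2m$.

\begin{lemma}\label{lem:smoothing}
There is an integer $N\ge1$, depending only on $p$ and $q$, such that
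\[
 \norm{\omega^{-\eta}W^{-1/2}P^Nf}_{L^u(\nu)}\le4^N\norm{\omega^\eta f}_{L^2(\pi)}\qquad\text{for }u\in\{2,r\}.
\]
\end{lemma}

\begin{proof}
For $u=2$ this follows from contractivity on $L^2(\pi)$. For $a\in[0,1]$, Jensen's inequality gives $P(W^a)\le4W^a$ and $P^*(W^{1-a})\le4W^{1-a}$. Thus
\[
 \norm{W^{-a}Pf}_{L^u(\nu)}\le4\norm{W^{-a}f}_{L^u(\nu)}
\]
for $u=\infty$ and $u=1$, and hence for all $u$. Moreover, \eqref{eq:hyperP} and $\rho\ge1/W$ imply
\[
 \norm{\beta W^{-1/p}Pf}_{L^q(\nu)}\le\norm{\beta W^{-1/p}f}_{L^p(\nu)}.
\]
Choose $N$ such that $\delta:=s(1/2-1/r)/N\le1/r$, and choose $a\in[0,1]$ with $(1-\delta)a+\delta/p=1/2$. We interpolate the last two estimates with change of weights \cite{SW}; for positive operators this is just H\"older's inequality. The result is
\[
 \norm{\beta^\delta W^{-1/2}Pf}_{L^v(\nu)}\le4\norm{\beta^\delta W^{-1/2}f}_{L^u(\nu)},\qquad 2\le u\le r,\quad\frac1v=\frac1u-\frac\delta s.
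\]
Then $N$ such steps lead from the exponent $2$ to the exponent $r$. It remains to note that $\omega^{-\eta}\le\beta^\delta\le\omega^\eta$.
\end{proof}

\subsection{A trace inequality}

Let $U:=P/\theta$, and define self-adjoint operators on $L^2(\pi)$ by
\begin{align*}
 H&:=(U^*)^{N+1}(1+d)U^{N+1}-(U^*)^N(1-\tilde d)U^N,\\
 Z&:=\omega+(U^*)^N\omega U^N+(U^*)^{N+1}\omega U^{N+1}.
\end{align*}

\begin{lemma}\label{lem:trace}
Let $E=\sum_{k=1}^n\langle\cdot,e_k\rangle e_k$ with real functions $e_k\in L^2(\pi)$. Then
\[
 \tr(HE)\le C\big(m\norm{E}\tr(ZE)\big)^{1/2}.
\]
If $\omega\le2$, then also $\tr(HE)\le C\sqrt m\,\norm{E}_{\HS}$.
\end{lemma}

\begin{proof}
By density we may take the $e_k$ bounded. Passing to the Stone model of $(\Omega,\pi)$ \cite[Chapter~12]{EFHN}, we may assume that $\Omega$ is compact and $L^\infty(\pi)=C(\Omega)$. By the Riesz representation theorem, there is then a measure $\gamma$ on $\Omega\times\Omega$ with $\int g(x)f(y)\dx\gamma=\int g\,Pf\dx\pi$. Its marginals are $(1-d)\pi$ and $(1-\tilde d)\pi$.

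Put $e=(e_1,\dots,e_n)$ and consider the fields $\Psi=U^Ne$ and $\Phi=U^{N+1}e$. Since $P\Psi=\theta\Phi$,
\[
 \int\Delta\dx\gamma=\frac\theta2\int(1+d)\modulus{\Phi}^2-(1-\tilde d)\modulus{\Psi}^2\dx\pi=\frac\theta2\tr(HE).
\]
Let $c_0(x,y')=\langle\Phi(x),e(y')\rangle$, the kernel of $U^{N+1}E$, and $L(x)=\norm{\omega^\eta c_0(x,\cdot)}_{L^2(\pi)}$. Note that $c(x,\cdot)=U^Nc_0(x,\cdot)$.

(1) We show that $\int\Delta\dx\gamma\le C\sqrt{mI}$, where
\[
 I:=\int L^2\dx\pi+\int_{\{\Delta>0\}}\bar\omega^{8\eta}L(x)^2\dx\gamma.
\]
For $i\in\mathbb Z$, let $\Omega_i=\{2^i\le W<2^{i+1}\}$ and $m_i=\nu(\Omega_i)$. Let $I_i$ be the part of $I$ that comes from $x\in\Omega_i$. Let $\gamma_{ij}$ be the restriction of $\gamma$ to $\Omega_i\times\Omega_j$, and write $i\vee j=\max\{i,j\}$.

We apply Corollary~\ref{cor:weighted} to the spaces $(\Omega_i,2^i\pi)$ and $(\Omega_j,2^j\pi)$ and to $Q=2^{i\vee j}\gamma_{ij}$. All three masses are at most $m_i+m_j$. By \eqref{eq:hyperP}, the first hypothesis holds with the constant
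\[
 2^{i\vee j}\,2^{(i+1)/s}\,2^{-i/q'-j/p}\le2^{\modulus{i-j}+1}=:K.
\]
By Lemma~\ref{lem:smoothing}, the second holds with $\ell=C2^{j/2}L$. Hence
\[
 \int\Delta\dx\gamma_{ij}\le C\,2^{\eta\modulus{i-j}}\,2^{(j-i\vee j)/2}\sqrt{m_i+m_j}\,\Big(\int_{\{\Delta>0\}}\bar\omega^{4\eta}L(x)^2\dx\gamma_{ij}\Big)^{1/2}.
\]
On $\Omega_i$ we have $P\one_{\Omega_j}\le\min\{1,2^{-j}PW\}\le8\cdot2^{i-i\vee j}$. By the Cauchy--Schwarz inequality, the last integral is therefore at most $(8\cdot2^{i-i\vee j})^{1/2}I_i$. So
\[
 \int\Delta\dx\gamma_{ij}\le C\,2^{-(1/4-\eta)\modulus{i-j}}\sqrt{(m_i+m_j)I_i}.
\]
Summing over $i$ and $j$, again with the Cauchy--Schwarz inequality, proves the claim.

(2) If $\omega\le2$, then $I\le C\norm{U^{N+1}E}_{\HS}^2\le C\norm{E}_{\HS}^2$. In general, we use
\[
 \int c_0(x,y')^2\dx\pi(y')\le\norm{E}\,\modulus{\Phi(x)}^2,\qquad
 \int c_0(x,y')^2\dx\pi(x)\le C\norm{E}\,\modulus{e(y')}^2.
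\]
Since $10\eta=1$, we have $\bar\omega(x,y)^{8\eta}\omega(y')^{2\eta}\le\omega(x)+\omega(y)+\omega(y')$. Also, $\Delta(x,y)>0$ implies $\modulus{\Phi(x)}\le(2/\theta)\modulus{\Psi(y)}$. Altogether,
\[
 I\le C\norm{E}\int\omega\big(\modulus{\Phi}^2+\modulus{\Psi}^2+\modulus{e}^2\big)\dx\pi=C\norm{E}\tr(ZE).\qedhere
\]
\end{proof}

\subsection{A Lyapunov operator}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
In case (b) put $\kappa=0$, so that $3\kappa\omega\le d+\tilde d$ in both cases. The operator $H-\kappa Z$ is real and self-adjoint. Let $B=(H-\kappa Z)_+$.

In case (a), Lemma~\ref{lem:trace} gives $\tr((H-\kappa Z)E)\le Cm/\kappa$ for every real orthogonal projection $E$ of finite rank. In case (b), it gives $\tr(HE)\le C\sqrt m\norm{E}_{\HS}$ for every real $E\ge0$ of finite rank. Either bound forces the spectral subspaces of $B$ for the intervals $(\varepsilon,\infty)$, $\varepsilon>0$, to be finite dimensional. So $B$ is compact, and testing on its eigenvectors shows that
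\begin{equation}\label{eq:B}
 \tr B\le Cm/\kappa\ \text{ in case (a)},\qquad\norm{B}_{\HS}^2\le Cm\ \text{ in case (b)}.
\end{equation}

Define
\[
 G:=(U^*)^N(1+d-\kappa\omega)U^N+\sum_{k=0}^{N-1}(U^*)^k(B+\kappa\omega)U^k.
\]
As $\kappa\omega\le(d+1)/3$, we have $G\ge\frac23(U^*)^NU^N$. The sum telescopes in $U^*GU-G$, and we get
\begin{equation}\label{eq:lyapunov}
\begin{aligned}
 U^*GU-G&=(H-\kappa Z-B)+(U^*)^N\big(B+3\kappa\omega-d-\tilde d\big)U^N\\
 &\le(U^*)^NBU^N.
\end{aligned}
\end{equation}
In the Calkin algebra, this implies $\frac23(U^*)^{N+k}U^{N+k}\le(U^*)^kGU^k\le G$ for all $k$. Hence $\sprEss(U)\le1$, that is, $\sprEss(T)\le\theta$.

Let $V$ be a finite sum of spectral subspaces of $P$ for eigenvalues of modulus greater than $\theta$. Since $U$ is invertible on $V$, the form $\langle Gf,g\rangle$ is an inner product on $V$. With respect to it, the map $J=U^N:V\to L^2(\pi)$ satisfies $\norm{J}^2\le3/2$. Choose an orthonormal basis $(f_k)$ for this inner product in which $P|_V$ is triangular, with diagonal entries $\lambda_k$. By \eqref{eq:lyapunov},
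\[
 \modulus{\lambda_k}-\theta\le\frac{\modulus{\lambda_k}^2}{\theta^2}-1\le\langle GUf_k,Uf_k\rangle-1\le\langle BJf_k,Jf_k\rangle.
\]
The numbers on the right are the diagonal entries of $J^*BJ$. Their sum is at most $\frac32\tr B$, and the sum of their squares is at most $\frac94\norm{B}_{\HS}^2$. The theorem follows from \eqref{eq:B}.
\end{proof}

\section{Eigenvalue bounds for hyperbounded operators}\label{sec:main}

It remains to supply Schur pairs. The following lemma, a change of density in the spirit of Weis \cite{Weis}, is proved in the appendix.

\begin{lemma}\label{lem:pair}
Let $S$ be a positive operator on $L^p(\Omega,\mu)$ with $\norm{S}<1$. Then there are $h\in L^p$ and $\tilde h\in L^{p'}$ such that
\[
 h\ge1,\qquad Sh\le h,\qquad S^*\tilde h\le\tilde h,\qquad\tfrac12h^{p-1}\le\tilde h\le(2h)^{p-1}.
\]
\end{lemma}

\subsection{General positive operators}

The next result needs no assumption on the powers of $T$.

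\begin{theorem}\label{thm:resolvent}
Let $T$ be positive and hyperbounded, and let $z$ be larger than the spectral radius of $T$. Then $\sprEss(T)\le\theta z$, and the eigenvalues of $T$ satisfy
\[
 \sum_{\modulus{\lambda_n}>\theta z}\big(\modulus{\lambda_n}-\theta z\big)\le C\,z^{2-s}\,\norm{(z-T)^{-1}}\,m(T).
\]
\end{theorem}

\begin{proof}
By homogeneity we may assume that $z=1$. Put $R=(1-T)^{-1}=\sum_kT^k$ and $t=1/(2\norm{R})$. Lemma~\ref{lem:pair}, applied to $tR$, yields a pair that we call $(g,\tilde g)$. Let $h=tRg$ and $\tilde h=tR^*\tilde g$. Then
\[
 tg\le h\le g,\qquad t\tilde g\le\tilde h\le\tilde g,\qquad Th=h-tg,\qquad T^*\tilde h=\tilde h-t\tilde g.
\]
So $(h,\tilde h)$ is a Schur pair for $T$, with $d=tg/h\ge t$ and $\tilde d=t\tilde g/\tilde h\ge t$. Moreover,
\[
 \beta^p\le\frac{g^{p-1}}{\tilde h}\le\frac{2\tilde d}{t},\qquad
 \beta^{-p}\le\frac{\tilde g}{h^{p-1}}\le\Big(\frac{2d}{t}\Big)^{p-1}.
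\]
Hence $\omega\le2(d+\tilde d)/t$, and Theorem~\ref{thm:schur}(a) applies with $\kappa=t/6$.
\end{proof}

\subsection{Power-bounded and contractive operators}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Letting $z\downarrow1$ in Theorem~\ref{thm:resolvent} gives $\sprEss(T)\le\theta$, which is the first assertion.

(a) Put $\varepsilon=(\modulus{\lambda_n}-\theta)/2\in(0,\frac12)$ and $z=1+\varepsilon$. The Neumann series gives $\norm{(z-T)^{-1}}\le M/\varepsilon$, and $\modulus{\lambda_k}-\theta z\ge\varepsilon$ for $k\le n$. Theorem~\ref{thm:resolvent} thus yields $n\varepsilon\le CMm(T)/\varepsilon$.

(b) For $z>1$, Lemma~\ref{lem:pair} provides a Schur pair for $T/z$ with $\omega\le2$. By Theorem~\ref{thm:schur}(b), $\sum_n(\modulus{\lambda_n}/z-\theta)_+^2\le Cm(T)$. Let $z\downarrow1$.
\end{proof}

\section{Optimality}\label{sec:optimal}

On $\{-1,1\}$ with the uniform probability measure, let $T_\lambda$ be the Markov operator that multiplies the coordinate function $x$ by $\lambda$. Bonami's inequality \cite{Bonami} states that $\norm{T_\lambda}_{u\to v}=1$ if $1<u\le v<\infty$ and $\lambda^2\le(u-1)/(v-1)$. We need to know that the norm grows only quadratically beyond this threshold.

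\begin{lemma}\label{lem:twopoint}
For $\lambda\in[\theta,1]$ we have $\log\norm{T_\lambda}_{p\to q}\le C(\lambda-\theta)^2$.
\end{lemma}

\begin{proof}
Put $\phi_u(t)=\log\norm{1+tx}_u$. As $T_\lambda$ is positive, it suffices to bound $\phi_q(\lambda t)-\phi_p(t)$ for $t\in(0,1]$.

By Bonami's inequality, $u\mapsto\phi_u\big(t\sqrt{(p-1)/(u-1)}\big)$ is non-increasing on $[p,\infty)$. This continuous function is real analytic on $(p,\infty)$, is positive at $p$ and tends to $0$ at infinity. So it is strictly decreasing, and $\phi_p(t)>\phi_q(\theta t)$. For small $t$ we have
\[
 \phi_u\Big(\frac t{\sqrt{u-1}}\Big)=\frac{t^2}2+\frac{t^4}{12}\Big(\frac1{u-1}-u-2\Big)+O(t^6),
\]
and the coefficient of $t^4$ is strictly decreasing in $u$. Together, these facts give $\phi_p(t)-\phi_q(\theta t)\ge ct^4$ on $[0,1]$. Since $\phi_q'(t)\le Ct$ on $[0,1]$, we conclude that
\[
 \phi_q(\lambda t)-\phi_p(t)\le C(\lambda-\theta)t^2-ct^4\le C(\lambda-\theta)^2.\qedhere
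\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Split the indices greedily into consecutive groups, each satisfying $\sum(\lambda_n-\theta)^2\le1$. Any two neighbouring groups have a total sum larger than $1$, so there are $k\le2\Sigma+1$ groups.

For each group $J$, consider $\bigotimes_{n\in J}T_{\lambda_n}$ on $\{-1,1\}^J$. The coordinate functions are eigenvectors for the numbers $\lambda_n$. By Minkowski's inequality, $p\to q$ norms are submultiplicative under tensor products, so Lemma~\ref{lem:twopoint} bounds the norm of this operator by $e^C$.

Let $T$ be the direct sum of these operators on the disjoint union of the $k$ probability spaces. Since $p<q$, we still have $\norm{T}_{p\to q}\le e^C$. Thus $m(T)\le ke^{Cs}$.
\end{proof}

\section{Defective logarithmic Sobolev inequalities}\label{sec:semigroups}

Let $(e^{-tA})_{t\ge0}$ be a symmetric Markov semigroup over a probability space $(\Omega,\mu)$, with Dirichlet form $\mathcal E$. Assume that, for some $D\ge0$ and all $f$ in the form domain with $\norm{f}_2=1$,
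\begin{equation}\label{eq:lsi}
 \int f^2\log f^2\dx\mu\le2\,\mathcal E(f,f)+D.
\end{equation}
For $D=0$, it is classical that $A$ has no spectrum in $(0,1)$. Theorem~\ref{thm:main} shows what remains of this in the presence of a defect.

\begin{corollary}
If \eqref{eq:lsi} holds, then the spectrum of $A$ in $[0,1)$ consists of isolated eigenvalues $E_n$ of finite multiplicity, and
\[
 \sum_n(1-E_n)^2\le Ce^D
\]
with an absolute constant $C$.
\end{corollary}

\begin{proof}
Take $p=2$ and $q=1+e^2$, so that $\theta=e^{-1}$. By Gross's theorem \cite{Gross75} (see \cite[Section~6.1]{DS} for this form), \eqref{eq:lsi} implies $\norm{e^{-A}}_{2\to q}\le e^{D(1/2-1/q)}$. Hence $m(e^{-A})\le e^D$. Apply Theorem~\ref{thm:main}(b) and use $e^{-E}-e^{-1}\ge e^{-1}(1-E)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For power-bounded operators, Theorem~\ref{thm:main}(a) places the sequence $(\modulus{\lambda_n}-\theta)$ in weak $\ell^2$, and hence in $\ell^u$ for every $u>2$. We have proved membership in $\ell^2$ for contractions, and we do not know whether it holds for all power-bounded positive hyperbounded operators. The obstacle in our argument is that the Schur pair in the proof of Theorem~\ref{thm:resolvent} depends on $z$, so each scale of $\modulus{\lambda_n}-\theta$ is treated separately. We also make no claim of optimality for the dependence on $M$.

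\appendix

\section{Existence of Schur pairs}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Starting from $h_0=\tilde h_0=0$, define
\[
 h_{n+1}=\max\big\{1,\ Sh_n,\ \tfrac12\tilde h_n^{1/(p-1)}\big\},\qquad
 \tilde h_{n+1}=\max\big\{S^*\tilde h_n,\ \tfrac12h_n^{p-1}\big\}.
\]
Both sequences increase. If they are bounded in $L^p$ and $L^{p'}$, respectively, then their limits have the required properties.

Fix $n$ and write $u=h_n\le h_{n+1}$ and $v=\tilde h_n\le\tilde h_{n+1}$. Let
\[
 A=\{u>\max\{1,Su\}\},\qquad B=\{v>S^*v\},\qquad F=\Omega\setminus(A\cup B).
\]
On $A$ we have $0<u\le\frac12v^{1/(p-1)}$, and on $B$ we have $0<v\le\frac12u^{p-1}$. So $A$ and $B$ are disjoint. Put $f=\one_Av^{1/(p-1)}$ and $g=\one_Bu$, and consider the induced operator
\[
 S_0=\one_{A\cup B}\,S\sum_{k\ge0}(\one_FS)^k\one_{A\cup B}.
\]
If $\phi$ is supported in $A\cup B$ and $\psi=\sum_k(\one_FS)^k\phi$, then $\psi=\phi+\one_FS\psi$. Thus
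\[
 \norm{S_0\phi}_p^p+\norm{\one_FS\psi}_p^p=\norm{S\psi}_p^p\le\norm{S}^p\big(\norm{\phi}_p^p+\norm{\one_FS\psi}_p^p\big),
\]
which shows that $\norm{S_0}\le\norm{S}$.

By the definition of $A$ and $B$,
\begin{equation}\label{eq:sub}
 u\le\tfrac12f+g+\one_F(1+Su),\qquad v\le f^{p-1}+\tfrac12g^{p-1}+\one_FS^*v.
\end{equation}
Iterate these inequalities, and insert the results into $g\le\one_B(1+Su)$ and $f^{p-1}\le\one_AS^*v$. With $b=\sum_{k\ge0}S^k\one$, this gives
\[
 g\le S_0\big(\tfrac12f+g\big)+b,\qquad f^{p-1}\le S_0^*\big(f^{p-1}+\tfrac12g^{p-1}\big).
\]
Integrate the first inequality against $g^{p-1}$ and the second against $f$, and add. The two mixed terms sum to $\langle S_0f,g^{p-1}\rangle$. As $f$ and $g$ have disjoint supports, we obtain
\begin{align*}
 \norm{f+g}_p^p&\le\langle S_0(f+g),(f+g)^{p-1}\rangle+\langle b,g^{p-1}\rangle\\
 &\le\norm{S}\,\norm{f+g}_p^p+\norm{b}_p\norm{f+g}_p^{p-1}.
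\end{align*}
Hence $\norm{f+g}_p\le\norm{b}_p/(1-\norm{S})$. Since $\norm{S}<1$, \eqref{eq:sub} now bounds $\norm{u}_p$ and $\norm{v}_{p'}$ independently of $n$.
\end{proof}

\end{document}
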